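\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bbm,bm,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}

\newcommand{\Uu}{\mathscr{U}}
\newcommand{\Ee}{\mathscr{E}}
\newcommand{\BU}{\bm{B}_{\mathscr{U}}}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\rl}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\ipr}[1]{\left\langle #1\right\rangle}

\title[$L^p$-regularity on monomial polyhedra]{An elementary proof of the sharp $L^p$-regularity of the Bergman projection on monomial polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bender, Chakrabarti, Edholm and Mainkar that determines the exponents $p$ for which the Bergman projection of a monomial polyhedron is bounded on $L^p$. In logarithmic polar coordinates, the projection acts in the angular variables as a superposition of rotations. Two applications of Minkowski's inequality then bound it on the whole sharp range, with an explicit constant.
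\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}\label{sec-main}
Fix $n\geq 2$ and a matrix $B=(b^j_k)\in M_n(\Q)$ with rows $b^1,\dots,b^n$. Consider the set
\begin{equation}\label{eq-udef}
\Uu=\left\{z\in\cx^n:\ \abs{z_1}^{b^j_1}\cdots\abs{z_n}^{b^j_n}\text{ is defined and less than $1$ for every }j\right\}.
\end{equation}
We assume throughout that $\Uu$ is a nonempty bounded domain, in which case it is called a \emph{monomial polyhedron}. Its Bergman projection $\BU$ is the orthogonal projection of $L^2(\Uu)$ onto the subspace $A^2(\Uu)$ of holomorphic functions.

The matrix $B$ is invertible, as we check in Proposition~\ref{prop-coords}. Let $a_j$ be the positive multiple of the $j$-th column of $B^{-1}$ whose entries are integers with greatest common divisor $1$. Let $h_j$ be the sum of the absolute values of these entries. The \emph{complexity} of $\Uu$ is the integer
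\[
\kappa=\kappa(\Uu)=\max_{1\leq j\leq n}h_j.
\]

\begin{thm}\label{thm-main}
Let $1\leq p\leq\infty$. The projection $\BU$ is bounded on $L^p(\Uu)$ exactly when
\begin{equation}\label{eq-range}
\frac{2\kappa}{\kappa+1}<p<\frac{2\kappa}{\kappa-1},
\end{equation}
where the right endpoint is $\infty$ if $\kappa=1$. For these $p$, its norm satisfies
\begin{equation}\label{eq-norm}
\norm{\BU}_{p\to p}\leq\left(\frac{\pi}{\sin(\pi/p)}\right)^{n}\prod_{j=1}^n\frac{1}{1-\abs{1-2/p}\,h_j}.
\end{equation}
\end{thm}

The characterization \eqref{eq-range} is due to Bender, Chakrabarti, Edholm and Mainkar \cite[Theorem~1.2]{BCEM}. The purpose of this note is to prove it more simply, and \eqref{eq-norm} is a by-product. The only fact needed from several complex variables is that a holomorphic function on a Reinhardt domain has a Laurent expansion, converging uniformly on compact subsets.

\subsection{Earlier work}
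The restricted range of exponents was found for the Hartogs triangle and its generalizations in $\cx^2$ by Chakrabarti and Zeytuncu \cite{CZ} and by Edholm and McNeal \cite{EM16,EM17}. For general monomial polyhedra we know of two proofs of boundedness.

The original proof \cite{BCEM} realizes $\Uu$ as the quotient of a product of discs and punctured discs by a finite group, and develops a transformation law for $L^p$-Bergman spaces under such quotients. It then shows that invariant holomorphic functions are divisible by a certain monomial. This is combined with two weighted inequalities for holomorphic functions and with the $L^p$-boundedness of the Bergman projection of the polydisc.

The second proof, by Chakrabarti and Huo \cite{CH}, also lifts the problem through a branched covering. It proceeds by weighted restricted type estimates on the polydisc, duality in Lorentz spaces, and interpolation. It also treats the positive Bergman operator and gives endpoint information, neither of which is considered here.

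\subsection{Ingredients in the proof of Theorem~\ref{thm-main}}
Our proof rests on one identity, formula \eqref{eq-rotation}, which is verified by computing a single Fourier coefficient. The matrix $A$ with columns $a_1,\dots,a_n$ enters this formula only through a rotation $\theta\mapsto\theta-A\phi$ of the angular variables, so it disappears when we take an $L^p$-norm in $\theta$. What remains is dominated by Hilbert's kernel $1/(s+t)$ in each radial variable. We therefore need no covering map, deck group, transformation law or interpolation theorem, and we do not assume the result for the disc.

Several of the ideas have earlier sources. The logarithmic description of $\Uu$ comes from \cite{BCEM}, as does the plan of proving unboundedness by finding a monomial in $L^2\setminus L^p$. We replace the lattice point argument used there by an explicit choice of exponent, and we use radially cut off monomials as test functions, as in \cite[Section~2]{Zey}. The normalization of the columns of $A$ appears in \cite{CH}.

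Formula \eqref{eq-rotation} takes the place of Bell's transformation law \cite{Bell}. It is a counterpart of the expression for the Bergman kernel of $\Uu$ as a sum over the deck group in \cite{CCGGW}; see also \cite{NP}. Letting a convolution kernel act through a group of isometries is the simplest case of transference \cite{CW}. Finally, the reduction of a Bergman projection to a Hilbert-type operator by Minkowski's inequality is classical on the half-plane \cite{BBGNPR,BS}. Zeytuncu has recently used it on certain Reinhardt domains in $\cx^2$ \cite[Section~4]{Zey}.

\subsection{Examples in $\cx^2$}
For $\{\abs{z_1}^{k_1/k_2}<\abs{z_2}<1\}$, with $k_1,k_2$ coprime positive integers, we have $a_1=(1,0)^T$ and $a_2=(k_2,k_1)^T$. Thus $\kappa=k_1+k_2$, which gives the range found in \cite{EM17}. For $\{\abs{z_1}^4<\abs{z_2}<\abs{z_1}^{1/3}\}$ we have $a_1=(3,1)^T$ and $a_2=(1,4)^T$, so $\kappa=5$ and the range is $5/3<p<5/2$.

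\section{Notation}\label{sec-notation}

As in \cite{BCEM}, points are column vectors and exponents are row vectors. Thus $\beta\theta=\sum_k\beta_k\theta_k$ and $z^\beta=\prod_k z_k^{\beta_k}$. We write $\one=(1,\dots,1)$ and $h=(h_1,\dots,h_n)$. The map $\exp$ and the inequalities $\succ$, $\succeq$, $\prec$ are understood entrywise. We put $\rl_+=(0,\infty)$ and $\T=\rl/2\pi\Z$. All integrals over $\T$ and $\T^n$ are taken with respect to Haar measure of total mass $1$.

The norm $\norm{\BU}_{p\to p}\in[0,\infty]$ is the supremum of $\norm{\BU f}_{L^p(\Uu)}$ over all $f\in L^2(\Uu)\cap L^p(\Uu)$ with $\norm{f}_{L^p(\Uu)}\leq1$. Boundedness on $L^p(\Uu)$ means that this norm is finite.

\section{Logarithmic coordinates on monomial polyhedra}\label{sec-geometry}

\subsection{The matrix $A$}
Let $\Uu^*$ be the set of points of $\Uu$ with no zero coordinate. It has full measure in $\Uu$.

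\begin{prop}\label{prop-coords}
The matrix $B$ is invertible. If $A\in M_n(\Z)$ has columns $a_1,\dots,a_n$, then $BA$ is diagonal with positive diagonal entries, and $\one A=h$. The formula
\begin{equation}\label{eq-coords}
z=\exp(-At+i\theta),\qquad (t,\theta)\in\rl_+^n\times\T^n,
\end{equation}
parametrizes $\Uu^*$ bijectively. In these coordinates $\abs{z^\one}=e^{-ht}$, and Lebesgue measure is $dV=c\,e^{-2ht}\,dt\,d\theta$ with $c=(2\pi)^n\abs{\det A}$.
\end{prop}

\begin{proof}
The point $\exp(-\xi+i\theta)$, with $\xi\in\rl^n$, lies in $\Uu$ if and only if $B\xi\succ0$. Fix such a $\xi$. If $x\in\rl^n$ and $Bx\succeq0$, then $\exp(-\xi-\tau x)\in\Uu$ for all $\tau\geq0$, so $x\succeq0$ because $\Uu$ is bounded. Applying this to $\pm x$ with $Bx=0$ shows that $B$ is invertible. Applying it to the columns of $B^{-1}$ shows that $a_j\succeq0$, and so $\one a_j=h_j$.

The assertion about $BA$ holds by the definition of the $a_j$. Hence $\xi=At$ satisfies $B\xi\succ0$ if and only if $t\succ0$. Finally, polar coordinates give $dV=(2\pi)^n\abs{z^\one}^2d\xi\,d\theta$, and $\abs{z^\one}=e^{-\one At}$.
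\end{proof}

For a function $f$ on $\Uu$, define
\[
f^\flat(t,\theta)=z^\one f(z),\qquad\text{with $z$ as in \eqref{eq-coords}.}
\]
For $1\leq p<\infty$, Proposition~\ref{prop-coords} gives
\begin{equation}\label{eq-lp}
\int_\Uu\abs{f}^p\,dV=c\int_{\rl_+^n}\int_{\T^n}\abs{e^{\lambda t}f^\flat(t,\theta)}^p\,d\theta\,dt,
\qquad\text{where }\lambda=\Bigl(1-\frac2p\Bigr)h.
\end{equation}

\subsection{Integrable monomials}
For an integer row vector $\beta$, let $\psi_\beta(z)=z^{\beta-\one}$, so that $\psi_\beta^\flat(t,\theta)=e^{-\beta At}e^{i\beta\theta}$. For this function the integral \eqref{eq-lp} equals $c\prod_j\int_0^\infty e^{-p(\beta a_j-\lambda_j)t_j}\,dt_j$. Therefore
\begin{equation}\label{eq-allow}
\psi_\beta\in L^p(\Uu)\iff\beta A\succ\lambda.
\end{equation}
In particular $\psi_\beta\in L^2(\Uu)$ if and only if $\beta A\succ0$, and then
\begin{equation}\label{eq-l2}
\norm{\psi_\beta}_{L^2(\Uu)}^2=c\prod_{j=1}^n\frac{1}{2\beta a_j}.
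\end{equation}

The $\psi_\beta$ with $\beta A\succ0$ form an orthogonal basis of $A^2(\Uu)$. They are holomorphic on all of $\Uu$, because a monomial containing a negative power of $z_k$ is not square integrable near a point where $z_k=0$. They are orthogonal by integration in $\theta$. To see that they are complete, let $g\in A^2(\Uu)$ have Laurent expansion $\sum g_\beta\psi_\beta$. Parseval's identity in $\theta$ gives $\norm{g}_{L^2}^2=\sum_{g_\beta\neq0}\abs{g_\beta}^2\norm{\psi_\beta}_{L^2}^2$. So only square integrable monomials occur, and the expansion converges in $L^2(\Uu)$.

\section{The Bergman projection as a superposition of rotations}\label{sec-formula}

\subsection{Functions with one frequency}
Call a function $f$ on $\Uu$ \emph{elementary} if
\begin{equation}\label{eq-elem}
f^\flat(t,\theta)=u(t)e^{i\beta\theta},
\end{equation}
where $\beta$ is an integer row vector and $u$ is continuous with compact support in $\rl_+^n$. Elementary functions belong to $L^\infty(\Uu)$. Their linear span $\Ee$ is dense in $L^p(\Uu)$ for $1\leq p<\infty$, by \eqref{eq-lp} and the density of trigonometric polynomials.

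The function $f$ of \eqref{eq-elem} is orthogonal to every $\psi_\gamma\in A^2(\Uu)$ with $\gamma\neq\beta$. Hence $\BU f=0$ unless $\beta A\succ0$, in which case
\begin{equation}\label{eq-rankone}
\BU f=\frac{\ipr{f,\psi_\beta}}{\norm{\psi_\beta}_{L^2}^2}\,\psi_\beta,
\qquad
\ipr{f,\psi_\beta}=c\int_{\rl_+^n}u(t)e^{-\beta At}\,dt.
\end{equation}
Put $m_j=\beta a_j\in\Z$ and $m_j^+=\max(m_j,0)$. By \eqref{eq-l2}, both cases are covered by the formula
\begin{equation}\label{eq-mode}
(\BU f)^\flat(s,\theta)=e^{i\beta\theta}\int_{\rl_+^n}u(t)\prod_{j=1}^n2m_j^+e^{-m_j(s_j+t_j)}\,dt.
\end{equation}

\subsection{The integral formula}
For $x>0$ and $\phi\in\T$, let
\[
k_x(\phi)=\sum_{m=1}^\infty2m\,e^{-mx}e^{im\phi}=\frac{2e^{-x+i\phi}}{(1-e^{-x+i\phi})^2}.
\]
Parseval's identity for the geometric series $(1-e^{-x+i\phi})^{-1}$ gives
\begin{equation}\label{eq-l1}
\int_\T\abs{k_x(\phi)}\,d\phi=\frac{2e^{-x}}{1-e^{-2x}}=\frac1{\sinh x}.
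\end{equation}
Since $A$ has integer entries, $A\phi$ is a well-defined point of $\T^n$ for each $\phi\in\T^n$.

\begin{prop}\label{prop-rotation}
For $f\in\Ee$ and $(s,\theta)\in\rl_+^n\times\T^n$,
\begin{equation}\label{eq-rotation}
(\BU f)^\flat(s,\theta)=\int_{\rl_+^n}\int_{\T^n}f^\flat(t,\theta-A\phi)\prod_{j=1}^nk_{s_j+t_j}(\phi_j)\,d\phi\,dt.
\end{equation}
\end{prop}

\begin{proof}
By linearity we may take $f$ as in \eqref{eq-elem}. Then
\[
f^\flat(t,\theta-A\phi)=u(t)e^{i\beta\theta}\prod_{j=1}^ne^{-im_j\phi_j}.
\]
Since $\int_\T k_x(\phi)e^{-im\phi}\,d\phi=2m^+e^{-mx}$ for every $m\in\Z$, integration in $\phi$ turns the right side of \eqref{eq-rotation} into that of \eqref{eq-mode}.
\end{proof}

\section{Unboundedness of the Bergman projection}\label{sec-unbounded}

\begin{prop}\label{prop-unbounded}
If $\frac{2\kappa}{\kappa-1}\leq p\leq\infty$, there is an $f\in L^\infty(\Uu)$ with $\BU f\notin L^p(\Uu)$.
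\end{prop}

\begin{proof}
Suppose first that $\kappa>1$. As $\Uu$ has finite volume, it suffices to treat $p=\frac{2\kappa}{\kappa-1}$. Choose $J$ with $h_J=\kappa$, so that $\lambda_J=(1-2/p)\kappa=1$. The entries of $a_J$ have greatest common divisor $1$, so there is an integer row vector $y$ with $ya_J=1$. Set
\[
\beta=y+N\sum_{j\neq J}b^j,
\]
where $N$ is a large positive integer such that $NB$ has integer entries. Because $BA$ is diagonal with positive diagonal entries,
\[
\beta a_J=1,\qquad\text{and}\qquad\beta a_j=ya_j+Nb^ja_j>0\quad\text{for }j\neq J.
\]
By \eqref{eq-allow}, $\psi_\beta\in L^2(\Uu)\setminus L^p(\Uu)$. Take $f$ as in \eqref{eq-elem} with this $\beta$ and with $u\geq0$ not identically zero. By \eqref{eq-rankone}, $\BU f$ is a positive multiple of $\psi_\beta$.

If $\kappa=1$, then $p=\infty$ and $A$ is a permutation matrix, so $\Uu$ agrees with the unit polydisc up to a null set. Here the classical example applies. The function $g(z)=\log(1-z_1)$ lies in $A^2(\Uu)$, and $\overline{g}$ is orthogonal to every $z^\alpha$ with $\alpha\succeq0$. Thus $f=g-\overline{g}$ is bounded, while $\BU f=g$ is not.
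\end{proof}

\section{Boundedness of the Bergman projection}\label{sec-bounded}

\begin{prop}\label{prop-bounded}
If $2\leq p<\frac{2\kappa}{\kappa-1}$, then \eqref{eq-norm} holds.
\end{prop}

\begin{proof}
The hypothesis says that $0\leq\lambda_j<1$ for every $j$. For a function $f$ on $\Uu$, put
\[
M_f(t)=e^{\lambda t}\,\bigl\Vert f^\flat(t,\cdot)\bigr\Vert_{L^p(\T^n)},
\]
so that $\norm{f}_{L^p(\Uu)}=c^{1/p}\norm{M_f}_{L^p(\rl_+^n)}$ by \eqref{eq-lp}.

Let $f\in\Ee$, and take the $L^p$-norm in $\theta$ of \eqref{eq-rotation}. Rotation by $A\phi$ preserves this norm, so Minkowski's integral inequality and \eqref{eq-l1} give
\begin{equation}\label{eq-radial}
M_{\BU f}(s)\leq\int_{\rl_+^n}M_f(t)\prod_{j=1}^n\frac{e^{\lambda_j(s_j-t_j)}}{\sinh(s_j+t_j)}\,dt.
\end{equation}
For $x>0$ we have
\[
e^{-\lambda_jx}\sinh x=\frac{e^{(1-\lambda_j)x}-e^{-(1+\lambda_j)x}}{2}\geq\sinh\bigl((1-\lambda_j)x\bigr)\geq(1-\lambda_j)x.
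\]
We use this with $x=s_j+t_j$, noting that $e^{\lambda_j(s_j-t_j)}\leq e^{\lambda_jx}$. With $C=\prod_j(1-\lambda_j)^{-1}$, the result is
\[
M_{\BU f}(s)\leq C\int_{\rl_+^n}\frac{M_f(t)}{\prod_j(s_j+t_j)}\,dt
=C\int_{\rl_+^n}\frac{M_f(s_1v_1,\dots,s_nv_n)}{\prod_j(1+v_j)}\,dv.
\]
We finish as in the usual proof of Hilbert's inequality (cf.\ \cite[Chapter~IX]{HLP}). As a function of $s$, the last numerator has $L^p$-norm $\norm{M_f}_{L^p}\prod_jv_j^{-1/p}$. A second use of Minkowski's inequality therefore yields
\[
\norm{\BU f}_{L^p(\Uu)}\leq C\left(\int_0^\infty\frac{v^{-1/p}}{1+v}\,dv\right)^{n}\norm{f}_{L^p(\Uu)}
=C\left(\frac{\pi}{\sin(\pi/p)}\right)^{n}\norm{f}_{L^p(\Uu)}.
\]

For general $f\in L^p(\Uu)$, choose $f_\nu\in\Ee$ tending to $f$ in $L^p(\Uu)$. Since $p\geq2$ and $\Uu$ is bounded, $f_\nu\to f$ in $L^2(\Uu)$ as well. A subsequence of $\BU f_\nu$ then tends to $\BU f$ almost everywhere, and Fatou's lemma extends the estimate to $f$.
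\end{proof}

\section{Conclusion}

\subsection{End of proof of Theorem~\ref{thm-main}}
Propositions~\ref{prop-unbounded} and~\ref{prop-bounded} prove the theorem for $2\leq p\leq\infty$. Let $p'$ be the exponent conjugate to $p$. The norm $\norm{\BU}_{p\to p}$ is the supremum of $\abs{\ipr{\BU f,g}}$ over all $f,g\in L^2(\Uu)$ with $\norm{f}_{L^p}\leq1$ and $\norm{g}_{L^{p'}}\leq1$. Since $\BU$ is self-adjoint, it follows that
\[
\norm{\BU}_{p\to p}=\norm{\BU}_{p'\to p'}.
\]
Condition \eqref{eq-range} is equivalent to $\abs{1-2/p}\,\kappa<1$. Both this condition and the right side of \eqref{eq-norm} are unchanged when $p$ is replaced by $p'$. The theorem therefore holds for $1\leq p\leq2$ too. \qed

\subsection{Comments and questions}
The proof separates the two roles of arithmetic in the theorem. Boundedness uses only that the vectors $a_j$ are \emph{integral}, so that $\phi\mapsto A\phi$ is defined on the torus. Unboundedness uses that they are \emph{primitive}, so that $\beta a_J$ can take the value $1$. If Section~\ref{sec-bounded} were run with larger integer multiples of the $a_j$, such as the columns of the adjugate matrix used in \cite{BCEM}, it would in general give a smaller interval. This is the loss that the divisibility argument of \cite{BCEM} recovers.

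The constant in \eqref{eq-norm} is not optimal, as the case $p=2$ shows. One may ask for the true rate of growth of $\norm{\BU}_{p\to p}$ near the endpoints of \eqref{eq-range}. One may also ask whether \eqref{eq-rotation} has a useful substitute on domains defined by more than $n$ monomial inequalities, where the norms \eqref{eq-l2} need not factor.

\end{document}
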